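\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\td}{\widetilde d}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the sharp interface limit for an
inhomogeneous and anisotropic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Garcke, Hilhorst, Matano and Sch\"atzle proved that solutions of
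$u_t=m^{-1}\div[m\,a_p(x,\n u)]+\ep^{-2}f(u)$ with general initial data form a
transition layer of thickness $O(\ep)$ by the time $\ep^2|\ln\ep|/f'(\alpha)$,
where $\alpha$ is the unstable zero of $f$, and that this layer then follows an
anisotropic mean curvature flow. We give a short proof of their theorem, with
the same time and the same thickness. It does not use the flow of the bistable
ordinary differential equation. An explicit logistic sub-solution moves the
solution a fixed small distance away from $\alpha$, and the sub-solution that
tracks the interface is started with an amplitude large enough to do the rest.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a phase boundary as a thin layer across which
an order parameter changes rapidly. When the interfacial energy depends on
position and orientation, a standard choice of free energy is
\[
\mathcal F(u)=\int_\om\Big[a(x,\n u)+\frac1{\ep^2}W(u)\Big]m(x)\,dx,
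\]
with $\om\subset\R^N$, $N\ge2$, a smooth bounded domain and $W$ a double-well
potential. With $f=-W'$ and $\nu$ the outer normal to $\partial\om$, its
gradient flow in $L^2(m\,dx)$ is
\[
(P^\ep)\quad
\begin{cases}
u_t=\dfrac1{m}\div\big[m\,a_p(x,\n u)\big]+\dfrac1{\ep^2}f(u)
 &\text{in }\om\times(0,T),\\[6pt]
a_p(x,\n u)\cdot\nu=0&\text{on }\partial\om\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\om.
\end{cases}
\]
As $\ep\to0$ the layer shrinks to a hypersurface $\Gamma_t$ whose outer unit
normal $n$ and normal velocity $V_n$ obey
\[
(P^0)\qquad
\frac{m}{\sqrt{2a(x,n)}}\,V_n=-\div\Big[\frac{m}{\sqrt{2a(x,n)}}\,a_p(x,n)\Big]
\quad\text{on }\Gamma_t,\qquad \Gamma_t\big|_{t=0}=\Gamma_0 .
\]
(The right-hand side does not depend on how $n$ is extended off $\Gamma_t$,
because the Hessian of $\sqrt{2a(x,\cdot)}$ at $n$ annihilates $n$.) A sharp
form of this convergence is the main theorem of Alfaro, Garcke, Hilhorst, Matano
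and Sch\"atzle \cite{AGHMS}. Our aim is to prove that theorem more simply.

The hypotheses are those of \cite{AGHMS}; we write $\alpha$ for the zero of $f$
that is called $a$ there.
\begin{enumerate}
\item The function $f$ is smooth, its only zeros are $0<\alpha<1$, and
\[
f'(0)<0,\qquad \mu:=f'(\alpha)>0,\qquad f'(1)<0,\qquad \int_0^1f=0 .
\]
\item The function $a$ is positive and $C^{3+\vartheta}_{loc}$ on
$\ombar\times(\R^N\setminus\{0\})$, where $0<\vartheta<1$. It is strictly convex
in $p$, and $a(x,cp)=c^2a(x,p)$ for $c\ne0$. We put $a(x,0)=0$ and $a_p(x,0)=0$.
\item The weight $m\in C^2(\om)$ is positive, and $m$, $1/m$, $\n m$, $D^2m$ are
bounded.
\item The datum $u_0$ is in $C^2(\ombar)$. The set $\Gamma_0=\{u_0=\alpha\}$ is a
closed $C^{3+\vartheta}$ hypersurface in $\om$ on which $\n u_0\neq0$. We have
$u_0<\alpha$ inside $\Gamma_0$, and $u_0>\alpha$ outside it, up to and including
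$\partial\om$.
\end{enumerate}
Let $\Gamma=\bigcup_{0\le t\le T}\Gamma_t\times\{t\}\subset\om\times[0,T]$ be a
solution of $(P^0)$ of class $C^{3+\vartheta,(3+\vartheta)/2}$. The sign of
$u_0-\alpha$ on $\partial\om$, and the fact that $\Gamma$ is regular and
interior up to time $T$, are also used in \cite[Sections 6.1 and 7]{AGHMS}. We
denote by $\om_t^-$ and $\om_t^+$ the parts of $\om$ inside and outside
$\Gamma_t$, and set $Q_T=\om\times(0,T)$.

\begin{defi}
A weak solution of $(P^\ep)$ is a function
$u\in L^2(0,T;H^1(\om))\cap L^\infty(Q_T)$ with $u_t\in L^2(Q_T)$,
$a_p(x,\n u)\in L^\infty(0,T;L^2(\om))$ and $u(\cdot,0)=u_0$, such that
\begin{equation}\label{weak}
\iint_{Q_T}\big[u_t\varphi+a_p(x,\n u)\cdot\n\varphi-\ep^{-2}f(u)\varphi\big]
\,m\,dx\,dt=0
\end{equation}
for every nonnegative $\varphi\in L^2(0,T;H^1(\om))\cap L^\infty(Q_T)$.
\end{defi}

As in \cite{AGHMS}, the weak solution $\ue$ and the flow $\Gamma$ are the given
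objects that the theorem compares. Since $\ue\in C([0,T];L^2(\om))$,
inequalities involving $\ue$ can be read at each time, for almost every $x$.
Lengths of paths in $\om$ are measured with the Finsler metric
$\phi(x,v)=\sup\{v\cdot p:2a(x,p)\le1\}$, which is comparable to $|v|$. We write
$\dist_\phi$ for the resulting distance and
$\mathcal N_r(\Gamma_t)=\{x\in\om:\dist_\phi(x,\Gamma_t)<r\}$.

\begin{thm}[{\cite{AGHMS}}]\label{main}
Let $0<\eta<\min(\alpha,1-\alpha)$ and $t^\ep=\mu^{-1}\ep^2|\ln\ep|$. There are
$\ep_0,C>0$ such that, for $0<\ep<\ep_0$, $t^\ep\le t\le T$ and almost every
$x\in\om$,
\[
\ue(x,t)\in
\begin{cases}
[-\eta,1+\eta]&\text{if }x\in\mathcal N_{C\ep}(\Gamma_t),\\
[-\eta,\eta]&\text{if }x\in\om_t^-\setminus\mathcal N_{C\ep}(\Gamma_t),\\
[1-\eta,1+\eta]&\text{if }x\in\om_t^+\setminus\mathcal N_{C\ep}(\Gamma_t).
\end{cases}
\]
\end{thm}

\begin{cor}\label{conv}
Along any sequence $\ep\to0$, $\ue$ tends almost everywhere in $Q_T$ to the
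function equal to $1$ in $\om_t^+$ and to $0$ in $\om_t^-$.
\end{cor}

The longest part of the proof in \cite{AGHMS} is the generation of the
interface. There the solution is followed all the way to the wells by means of
the flow $Y$ of $Y_\tau=f(Y)$, and this requires sharp estimates for $Y$ and its
first two derivatives with respect to the initial value. We avoid them by two
observations.

First, \emph{it is enough to leave the unstable state}. The sub-solution
$U(d/\ep-\xi(t))-q(t)$ used for the motion, in which $U$ is the standing wave and
$d$ a signed distance, does not need $q$ to be small. It only needs $1-q$ to stay
above $\alpha$. Started from any fixed level above $\alpha$, it comes within
$\eta$ of $1$ in a time $\ell\ep^2$, with $\ell$ independent of $\ep$.

Second, \emph{leaving the unstable state involves only the slope $\mu$}. We may
therefore replace $f$ by a parabola lying below it and tangent to it at
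$\alpha$, for which the flow is explicit. Because the slope is kept exactly, a
fixed level above $\alpha$ is reached already at time $t^\ep-\ell\ep^2$, outside
a layer of width $O(e^{\mu\ell}\ep)$. So neither the time nor the order of the
thickness is lost.

In addition, both sub-solutions depend on $x$ through a single function that is
cut off before its gradient can vanish. The singularity of $a_{pp}$ at $p=0$ and
the boundary condition then need no separate treatment.

Section \ref{s:aniso} contains the chain rule for such functions and the
construction of $d$. Section \ref{s:comp} gives the comparison principle.
Generation and motion are treated in Sections \ref{s:gen} and \ref{s:motion},
and they are joined in Section \ref{s:proof}. No result of \cite{AGHMS} is used
in the proof.

We end with earlier work and the origin of the tools. For the isotropic
equation, generation and motion were established by de Mottoni and Schatzman
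\cite{MS1,MS2} and by Chen \cite{C}, and the $O(\ep)$ thickness for general data
by Alfaro, Hilhorst and Matano \cite{AHM}. The Finsler formulation of $(P^0)$ is
due to Bellettini and Paolini \cite{BP}, and the case $a=a(p)$ was studied in
\cite{BHW}. The estimates on $Y$ remain the basis of the generation step in the
recent work of Funaki and Park \cite{FP} on anisotropic nonlinear diffusion.
Relative entropy methods \cite{FLS,LSU} give integral estimates for well-prepared
data, which is a different kind of conclusion.

The two-stage comparison scheme, and the device of absorbing diffusion by
shifting the initial value of an ordinary differential equation, come from
\cite{C,AHM}; Chen also modifies $f$ before solving that equation. The
sub-solution of Section \ref{s:motion} has the form used in \cite{AHM,AGHMS}.
That its amplitude may be large is an observation of Fife and McLeod
\cite[Lemma 4.1]{FM} for one-dimensional fronts. The arguments of Sections
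\ref{s:aniso} and \ref{s:comp} are standard. What we have not found elsewhere is
the use of this large amplitude, together with a logistic minorant and an
earlier switching time, to obtain the sharp result with no analysis of $Y$.

\section{The anisotropic setting}\label{s:aniso}

Homogeneity and convexity give, for all $c\in\R$ and $p,p'\in\R^N$,
\begin{equation}\label{hom}
\begin{gathered}
a_p(x,cp)=c\,a_p(x,p),\qquad a_p(x,p)\cdot p=2a(x,p),\\
\big(a_p(x,p)-a_p(x,p')\big)\cdot(p-p')\ge0 .
\end{gathered}
\end{equation}
We set
\[
\A w=m^{-1}\div\big[m\,a_p(x,\n w)\big],\qquad \LL w=\ep^2(w_t-\A w)-f(w).
\]

\subsection{Admissible functions}

Call $r\in C^1(\ombar\times[t_0,t_1])$ \emph{admissible} if its flux
$a_p(x,\n r)$ vanishes near $\partial\om\times[t_0,t_1]$ and has continuous first
derivatives in $x$. In that case $\A r$ is bounded. If $\Phi$ is smooth, then by
\eqref{hom} the function $w=\Phi(r(x,t),t)$ has flux $\Phi_r\,a_p(x,\n r)$. Hence
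$w$ is admissible too, and
\begin{equation}\label{chain}
\A w=\Phi_r\,\A r+2a(x,\n r)\,\Phi_{rr}.
\end{equation}

Fix a smooth, odd, nondecreasing function $\zeta$ with $\zeta(s)=s$ on $[0,1]$,
$\zeta(s)\le s$ for $s\ge0$, and $\zeta$ constant on $[2,\infty)$. Write
$C^{2,1}$ for two continuous derivatives in space and one in time. If $g$ is
$C^{2,1}$ and the set $\{|g|\le2\}$ avoids $\partial\om$ and the zeros of $\n g$,
then $\zeta(g)$ is admissible, because its flux is $\zeta'(g)\,a_p(x,\n g)$.

\subsection{The signed distance function}

The next lemma collects the properties of the cut-off anisotropic distance that
are also used in \cite{AGHMS}. We derive them by the method of characteristics.

\begin{lem}\label{l:d}
There are an admissible function $d$ on $\ombar\times[0,T]$, with $\pm d>0$ in
$\om_t^\pm$, and constants $d_0,C_1>0$ such that
\begin{gather}
2a(x,\n d)=1\quad\text{and}\quad\dist_\phi(x,\Gamma_t)\le C_1|d|
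\qquad\text{where }|d|<d_0,\label{d1}\\
|d_t-\A d|\le C_1|d|\qquad\text{in }\om\times[0,T].\label{d2}
\end{gather}
\end{lem}

\begin{proof}
For $y\in\Gamma_t$ solve
\[
X_s=a_p(X,P),\quad P_s=-a_x(X,P),\qquad
(X,P)\big|_{s=0}=\Big(y,\frac{n}{\sqrt{2a(y,n)}}\Big).
\]
The vector field is $C^2$ for $P\ne0$, and in local coordinates $\theta$ on
$\Gamma_t$ the initial values are $C^{2,1}$. So $X$ and $P$ are $C^2$ in
$(s,\theta)$ and $C^1$ in $t$. Since $a(X,P)=\frac12$ is conserved, we have
$P\cdot X_s=1$ and
\[
\partial_s(P\cdot X_\theta)=\partial_\theta(P\cdot X_s)-\partial_\theta[a(X,P)]=0,
\qquad\text{so that}\quad P\cdot X_\theta=0 .
\]
In particular $X_s\cdot n>0$ at $s=0$. By the inverse function theorem and
compactness, for small $d_0$ the map $(s,y,t)\mapsto(X,t)$ sends
$(-3d_0,3d_0)\times\Gamma$ bijectively onto a neighborhood of $\Gamma$ in
$\om\times[0,T]$, with a $C^{2,1}$ inverse. Define $\td$ there by $\td(X,t)=s$.
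The identities $P\cdot X_s=1$ and $P\cdot X_\theta=0$ say that $\n\td(X,t)=P$.
Thus $2a(x,\n\td)=1$, and both $\td$ and $\n\td$ are $C^{2,1}$. Consequently
$\td_t-\A\td$ has a continuous gradient in $x$.

Extend $n$ by $\n\td/|\n\td|$. Then $a_p(x,n)/\sqrt{2a(x,n)}=a_p(x,\n\td)$, and
$V_n/\sqrt{2a(x,n)}=-\td_t$ on $\Gamma$. So $(P^0)$ says that $\td_t-\A\td=0$ on
$\Gamma$. Since the curves $s\mapsto X$ have bounded speed, following them from
$\Gamma_t$ gives
\[
|\td_t-\A\td|+\dist_\phi(x,\Gamma_t)\le C_1|\td|\qquad\text{where }|\td|\le d_0 .
\]
Let $d=d_0\,\zeta(\td/d_0)$, continued by the constants $\pm d_0\zeta(2)$ in the
rest of $\om_t^\pm$. This function is admissible and equals $\td$ where
$|d|<d_0$. Where $|d|\ge d_0$, \eqref{d2} holds with a larger $C_1$ because
$d_t-\A d$ is bounded.
\end{proof}

\section{A comparison principle}\label{s:comp}

\begin{lem}\label{l:comp}
Let $w$ be admissible on $\ombar\times[t_0,t_1]$, where $0\le t_0<t_1\le T$. If
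$w\le\ue$ at time $t_0$ and $\LL w\le0$ almost everywhere on $\{w>\ue\}$, then
$w\le\ue$ for $t_0\le t\le t_1$.
\end{lem}

\begin{proof}
Put $v=(w-\ue)^+$. Integrate $\ep^{-2}v\,m\,\LL w\le0$ by parts over
$\om\times(t_0,t)$ and subtract \eqref{weak} with
$\varphi=v\,\mathbf 1_{(t_0,t)}$. The gradient term is nonnegative by
\eqref{hom}. As $w$ and $\ue$ are bounded, we obtain
\[
\frac12\int_\om v(\cdot,t)^2\,m
\le\frac1{\ep^2}\int_{t_0}^t\!\int_\om\big(f(w)-f(\ue)\big)v\,m
\le C_\ep\int_{t_0}^t\!\int_\om v^2\,m .
\]
By Gronwall's inequality, $v=0$.
\end{proof}

Let $R=\max|u_0|$. Since $f'(0)<0$ and $f>0$ on $(-\infty,0)$, there is $b>0$
with $f(-r)\ge br$ for $0\le r\le R$. The lemma then applies to
$w=-Re^{-bt/\ep^2}$ and gives
\begin{equation}\label{floor}
\ue\ge-Re^{-bt/\ep^2}\ge-R\qquad\text{for }0\le t\le T .
\end{equation}

\section{Generation of the interface}\label{s:gen}

We prove only that $\ue$ rises a fixed amount above $\alpha$, but we prove that
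this happens slightly before $t^\ep$.

\begin{thm}\label{t:gen}
There is $\delta\in(0,1-\alpha)$ with the following property. For every $\ell>0$
there is $M>0$ such that, for small $\ep$ and $t_0=t^\ep-\ell\ep^2$,
\[
\ue(x,t_0)\ge\alpha+\delta/2\qquad\text{where}\quad d(x,t_0)\ge M\ep .
\]
\end{thm}

\subsection{Construction of a sub-solution}

Choose $\delta\in(0,1-\alpha)$ so small that $\{|u_0-\alpha|\le2\delta\}$ avoids
$\partial\om$ and the critical points of $u_0$, and that
$2\mu/\delta\ge\max_{[-R,1]}|f''|$. Then
$\rho=\zeta\big((u_0-\alpha)/\delta\big)$ is admissible, and Taylor's formula
gives
\begin{equation}\label{parabola}
f(\alpha+v)\ge\mu v\,(1-v/\delta)\qquad\text{for }-R\le\alpha+v\le1 .
\end{equation}
Define
\[
h(s)=\alpha+\frac{\delta s}{1+s}\qquad\text{for }s\ge s_*,
\]
where $s_*\in(-1,0)$ is determined by $h(s_*)=-R$, and extend $h$ to a smooth
increasing function on $\R$. For $s\ge s_*$ and $v=h(s)-\alpha$ we have
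$sh'(s)=v(1-v/\delta)$ and $h''/h'=-2/(1+s)$. Hence
\begin{equation}\label{h}
\mu s\,h'(s)\le f(h(s)),\qquad |h''(s)|\le\frac{2h'(s)}{1+s_*}
\qquad\text{for }s\ge s_* .
\end{equation}
With a constant $k>0$ to be chosen, we set
\[
w=h(s),\qquad s=\lambda\rho(x)-k\ep^2\lambda^2,\qquad\lambda=e^{\mu t/\ep^2}.
\]

\subsection{Proof of Theorem \ref{t:gen}}

On $\{w>\ue\}$ we have $s>s_*$, by \eqref{floor}. Since
$\ep^2s_t=\mu s-\mu k\ep^2\lambda^2$ and $\lambda\ge1$, \eqref{chain} and
\eqref{h} give, on this set,
\begin{align*}
\LL w&=\mu sh'-f(h)
-\ep^2\big[\mu k\lambda^2h'+\lambda h'\A\rho+2a(x,\n\rho)\lambda^2h''\big]\\
&\le-\ep^2\lambda^2h'\Big[\mu k-|\A\rho|-\frac{4a(x,\n\rho)}{1+s_*}\Big].
\end{align*}
We fix $k$, independent of $\ep$, so that the last bracket is nonnegative.

Consider $t=0$. If $s\le s_*$, then $w\le-R\le u_0$. Otherwise $\rho>s>-1$, so
$\rho\le(u_0-\alpha)/\delta$ by the choice of $\zeta$, and
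$w\le\alpha+\delta s\le u_0$. Lemma \ref{l:comp} therefore yields $w\le\ue$ on
$[0,T]$.

At time $t_0$, which lies in $(0,T)$ for small $\ep$, we have
$\lambda=e^{-\mu\ell}/\ep$. Thus $\ue(\cdot,t_0)\ge h(1)=\alpha+\delta/2$ wherever
\begin{equation}\label{threshold}
\rho\ge\lambda^{-1}+k\ep^2\lambda=\big(e^{\mu\ell}+ke^{-\mu\ell}\big)\ep .
\end{equation}
Both $\rho$ and $d(\cdot,0)$ vanish on $\Gamma_0$, where $\n\rho\ne0$, and
$\rho>0$ on the rest of the closure of $\om_0^+$. So $\rho\ge c\,d(\cdot,0)$ in
$\om_0^+$ for some $c>0$. Also $|d(\cdot,t_0)-d(\cdot,0)|\le\ep$ for small $\ep$,
because $d_t$ is bounded and $t_0=o(\ep)$. Hence $d(x,t_0)\ge M\ep$ implies
\eqref{threshold} if $M=1+(e^{\mu\ell}+k)/c$. \qed

\section{Motion of the interface}\label{s:motion}

Normalize $W$ by $W(0)=0$, and let $U$ solve $U'=\sqrt{2W(U)}$, $U(0)=\alpha$. On
$[0,1]$ the function $\sqrt{2W(v)}$ is comparable to $v(1-v)$. Therefore
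\[
U''+f(U)=0,\qquad U'>0,\qquad U(-\infty)=0,\qquad U(+\infty)=1,
\]
and $U'$, $U''$ decay exponentially at $\pm\infty$. With $\delta$ as in Theorem
\ref{t:gen}, put
\[
q_0=1-\alpha-\delta/2,\qquad \bar q=1-\alpha-\delta/4 .
\]

\subsection{Construction of a sub-solution}

We first record the inequality of Fife and McLeod that allows amplitudes up to
$\bar q$.

\begin{lem}\label{l:FM}
There are $\beta,\sigma>0$ such that, for $z\in\R$ and $0\le q\le\bar q$,
\[
f(U(z)-q)-f(U(z))\ge\big(2\beta-U'(z)/\sigma\big)\,q .
\]
\end{lem}

\begin{proof}
Write $f(v-q)-f(v)=q\,g(v,q)$ with $g(v,q)=-\int_0^1f'(v-\theta q)\,d\theta$. The
continuous function $g$ is positive on $\{0,1\}\times[0,\bar q]$, because
$f'(0),f'(1)<0$ and $f>0$ on $[-\bar q,0)\cup[1-\bar q,1)$. So there are
$\beta,z_0>0$ with $g(U(z),q)\ge2\beta$ for $|z|\ge z_0$. For $|z|\le z_0$, $g$ is
bounded and $U'$ has a positive minimum, so any small $\sigma$ will do.
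\end{proof}

Given $t_0\in[0,T)$ and constants $K,L>0$, define for $t_0\le t\le T$
\begin{equation}\label{sub}
\begin{gathered}
w=U(z)-q(t),\qquad z=\frac{d(x,t)}\ep-\xi(t),\\
\xi(t)=Ke^{Lt}-\frac{q_0}{\sigma\beta}\,e^{-\beta(t-t_0)/\ep^2},\\
q(t)=\sigma\ep^2\xi'(t)=q_0\,e^{-\beta(t-t_0)/\ep^2}+\sigma\ep^2LKe^{Lt}.
\end{gathered}
\end{equation}
The function $w$ is admissible, since $d$ is.

\begin{lem}\label{l:motion}
There is $L>0$ such that, for each $K\ge1+q_0/(\sigma\beta)$, all small $\ep$ and
all $t_0\in[0,T)$, we have $\LL w\le0$ in $\om\times[t_0,T]$.
\end{lem}

\subsection{Proof of Lemma \ref{l:motion}}

Whatever $K\ge1+q_0/(\sigma\beta)$ and $L$ are, for small $\ep$ we have
$1\le\xi\le d_0/(2\ep)$ and $0<q\le\bar q$. By \eqref{chain} and the equation for
$U$, $\LL w=E_1+E_2+E_3$, where
\begin{align*}
E_1&=\ep\,U'(z)\,(d_t-\A d),\\
E_2&=\big(1-2a(x,\n d)\big)\,U''(z),\\
E_3&=f(U)-f(U-q)-qU'/\sigma-\ep^2q' .
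\end{align*}
By \eqref{d2}, $|E_1|\le C_1\ep^2U'(z)(|z|+\xi)$. By \eqref{d1}, $E_2$ vanishes
unless $|d|\ge d_0$, and in that case $|z|\ge d_0/(2\ep)$. Since $\n d$,
$(1+|z|)U'$ and $z^2U''$ are bounded, it follows that
\[
E_1+E_2\le C_2\,\ep^2\xi,
\]
with $C_2$ independent of $K$, $L$, $t_0$ and $\ep$. Finally, Lemma \ref{l:FM} and
the inequality $-\ep^2q'\le\beta q$ give
\[
E_3\le-\beta q\le-\beta\sigma L\,\ep^2\xi .
\]
It suffices to take $L=C_2/(\beta\sigma)$. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{conv}}\label{s:proof}

The constants $\delta,q_0,\beta,\sigma,L$ are now fixed and do not depend on
$\eta$. Choose $\ell$ with $e^{-\beta\ell}\le\eta/4$, let $t_0=t^\ep-\ell\ep^2$,
and take $M$ from Theorem \ref{t:gen}. Then choose $K\ge1+q_0/(\sigma\beta)$ so
large that
\[
U\Big(M-K+\frac{q_0}{\sigma\beta}\Big)\le\frac{q_0}2 .
\]
Let $w$ be given by \eqref{sub}, and let $\ep$ be small.

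We check that $w\le\ue$ at time $t_0$. Where $d\ge M\ep$, Theorem \ref{t:gen}
gives
\[
w\le1-q_0=\alpha+\delta/2\le\ue .
\]
Where $d<M\ep$, the choice of $K$ and \eqref{floor} give $w\le-q_0/2\le\ue$,
because $t_0/\ep^2\to\infty$. By Lemmas \ref{l:motion} and \ref{l:comp},
$w\le\ue$ on $[t_0,T]$.

For $t\ge t^\ep$ we have $q(t)\le e^{-\beta\ell}+\sigma\ep^2LKe^{LT}\le\eta/2$,
and so
\[
\ue(x,t)\ge U\Big(\frac{d(x,t)}\ep-Ke^{LT}\Big)-\frac\eta2
\qquad\text{for }t^\ep\le t\le T .
\]
Thus $\ue\ge-\eta$ throughout, and $\ue\ge1-\eta$ where $d\ge C_3\ep$, if $C_3>0$
is chosen with $U(C_3-Ke^{LT})\ge1-\eta/2$. By \eqref{d1}, once $C_3\ep<d_0$ the
set $\{d\ge C_3\ep\}$ contains $\om_t^+\setminus\mathcal N_{C\ep}(\Gamma_t)$ for
any $C\ge C_1C_3$. This proves the lower bounds of Theorem \ref{main}.

The upper bounds follow by symmetry. Since $a_p$ is odd in $p$, the function
$1-\ue$ solves $(P^\ep)$ with datum $1-u_0$ and nonlinearity $v\mapsto-f(1-v)$.
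This nonlinearity satisfies the same hypotheses, with the same $\mu$, and $-d$
satisfies \eqref{d1} and \eqref{d2}. Sections \ref{s:comp}--\ref{s:motion} never
use which side of $\Gamma_t$ touches $\partial\om$, so the argument applies with
$\om_t^+$ and $\om_t^-$ exchanged. It gives $\ue\le1+\eta$ throughout, and
$\ue\le\eta$ in $\om_t^-\setminus\mathcal N_{C\ep}(\Gamma_t)$, possibly with a
larger $C$. Theorem \ref{main} is proved.

For small $\ep$, a given compact subset of $Q_T\setminus\Gamma$ lies in
$\{t\ge t^\ep\}$ and avoids the sets $\mathcal N_{C\ep}(\Gamma_t)\times\{t\}$. As
$\eta$ is arbitrary, the convergence in Corollary \ref{conv} holds in $L^\infty$
of each such subset, and hence almost everywhere. \qed

\end{document}
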